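\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\PeakT}{\operatorname{Peak}_T}
\newcommand{\Amax}{A_{\max}}
\newcommand{\Smax}{S_{\max}}

\title{Queue Peak Laws from First Moments:\\
A Short Proof by Reweighting the Quadratic Drift}
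\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the largest backlog reached in $T$ slots by a generalized switch under MaxWeight, when arrivals may depend on the past and their conditional means leave a fixed fraction of capacity unused. Liang, Tang, and Xu proved that this peak is at most a geometric threshold plus a multiple of $\log T$, and that the multiple does not depend on the capacity geometry. We give a one-page, self-contained proof of their theorem, including the expectation bound and the sharper coefficient for deterministic service.

The mechanism is reweighting. The classical quadratic drift inequality survives multiplication by a weight that varies within a slot by less than the slack, and such a weight can grow exponentially with the backlog. No moment generating function, expansion of the norm, or excursion decomposition is needed. The proof gives explicit constants, does not require arrivals and service to be conditionally independent, and yields the square-root envelope from the same inequality.
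\end{abstract}

\section{Introduction}

In packet switches, wireless networks, and computing clusters, a scheduler divides limited service among many queues. A stability theorem says that such a system keeps up in the long run. An operator who must size a buffer for a given period needs to know something else: how high will the backlog climb during that period? For a queue vector started at $Q_0=0$, the quantity to bound is
\[
\PeakT:=\max_{0\le t\le T}\norm{Q_t}.
\]

Liang, Tang, and Xu \cite{LTX26} answered this question for the generalized switch of Stolyar \cite{Stolyar04} with history-dependent arrivals. Their main theorem states that under MaxWeight, with probability at least $1-\delta$,
\begin{equation}\label{eq:law}
\PeakT\;\lesssim\;\frac{D}{\eps}\log\frac{T+1}{\delta}+\frac{D^2}{\eps\alpha},
\qquad D:=\Amax+\Smax .
\end{equation}
Here $\Amax$ and $\Smax$ bound the arrivals and the service in one slot, $\eps$ is the slack, and $\alpha$ is the service capacity in the least favorable direction. The theorem also gives the corresponding bound in expectation, and replaces $D/\eps$ by $\Amax/\eps$ when service is deterministic.

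The difficulty is to keep $\alpha$ out of the logarithmic term. Feeding the usual quadratic drift into a general concentration lemma gives the larger coefficient $D^2/(\eps\alpha)$ \cite[Theorem C.1]{LTX26}. For this reason, the proof in \cite{LTX26} estimates the fluctuations of the queue in its current direction. We show that no fluctuation estimate beyond the range of one step is required.

\subsection{Our contributions}

\paragraph{A first-moment proof of the peak law.}
We use the potential
\[
V(x)=\int_0^x 2y\,w(y)\,dy,
\]
where the weight $w$ equals $1$ up to the geometric threshold and grows exponentially above it. The choice $w\equiv1$ would give the usual potential $x^2$, whose drift is at most $D^2$. We show that the drift of the much larger function $V(\norm{Q_t})$ is still at most $D^2$, in every state. Markov's inequality then gives
\begin{equation}\label{eq:intro-master}
\Pbb(\PeakT\ge x)\le \frac{D^2T}{V(x)},
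\end{equation}
and \eqref{eq:law} follows. Random and deterministic service are handled in one calculation. The complete proof is Appendix~\ref{app:main}, and it invokes no result from the queueing or concentration literature.

\paragraph{Consequences of the same calculation.}
Since $V(x)\ge x^2$, inequality \eqref{eq:intro-master} also contains the $\sqrt T$ envelope. The conditional independence of arrivals and service assumed in \cite{LTX26} is never used. A change in one line covers approximate MaxWeight policies and replaces $D^2$ by a second moment.

\subsection{Relation to prior work}

The peak law is due to \cite{LTX26}, as is the insight that the service available in the current queue direction should be kept in the estimate until it cancels. Their proof is the only earlier one that we know. It follows the exponential drift method of Hajek \cite{Hajek82}. Table~\ref{tab:compare} shows what becomes of each of its parts.

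\begin{table}[ht]
\centering\small
\begin{tabular}{p{0.19\textwidth}p{0.44\textwidth}p{0.26\textwidth}}
\toprule
Task & Proof in \cite{LTX26} & Proof here\\
\midrule
Norm increment & Expansion with a curvature error (Lemma C.3) & Expand the square\\[2pt]
Fluctuations & Bernstein-type moment generating function bounds, combined by independence (Lemmas C.4 and C.5) & Triangle inequality\\[2pt]
Drift to peak & Excursions, a stopped supermartingale for each, and a union bound (Lemma B.1) & One telescoping sum and Markov's inequality\\[2pt]
Deterministic service & A second pass with another moment generating function bound & The same calculation on a shorter interval\\
\bottomrule
\end{tabular}
\caption{The two proofs of \eqref{eq:law}.}
\label{tab:compare}
\end{table}

Two of our ingredients are classical. The quadratic drift of MaxWeight is due to Tassiulas and Ephremides \cite{TE92}. The passage from a drift bounded by a constant to a maximal inequality is standard in stochastic stability \cite{Kushner67}. Shah, Tsitsiklis, and Zhong \cite[Section 7]{STZ10} applied it to switched networks with polynomial potentials and obtained polynomial tails for the peak. With the quadratic potential it gives the $\sqrt T$ bound of \cite[Theorem 2.2]{LTX26}, which builds on Liu, Tan, and Xu \cite{LTX25}.

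Exponential potentials are also familiar, both for steady-state queue tails \cite{JHM23} and in online algorithms. The principle that an exponential cost changes little under a small step appears in online routing \cite{AAFPW97}. Sinha and Vaze \cite{SV24} bound the increment of a convex potential of a virtual queue by its slope at the new state, and we do the same. What we add is the choice of $V$ and the observation that the slack pays for the dependence of this slope on the arrivals and service of the current slot.

\subsection{Organization and notation}

Section~\ref{sec:model} gives the model and the results, Section~\ref{sec:mechanism} explains the mechanism, and Section~\ref{sec:discussion} discusses its limits. Appendix~\ref{app:proofs} contains the proofs.

We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and inner product. Inequalities between vectors, and the positive part $x^+$, are taken in each coordinate. The symbol $\lesssim$ hides a universal constant. Relations between random variables hold almost surely.

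\section{Model and main results}\label{sec:model}

The model is that of \cite[Section 2]{LTX26}, with one hypothesis removed.

\paragraph{Dynamics.}
Fix a finite set $\Sset\subset\Rp^d$ of schedules, and let $\F_t$ be the history before slot $t$. The scheduler picks an $\F_t$-measurable $s_t\in\Sset$. The arrivals $A_t\in\Rp^d$ and the service $S_t\in\Rp^d$ are then realized, and
\[
Q_{t+1}=(Q_t+A_t-S_t)^+,\qquad Q_0=0,\qquad \E[S_t\mid\F_t]=s_t .
\]
Service is \emph{deterministic} if $S_t=s_t$ for all $t$.

\paragraph{Policy.}
MaxWeight picks $s_t$ to maximize $\ip{Q_t}{s}$ over $s\in\Sset$.

\paragraph{Capacity geometry.}
The capacity region $\Pi$ consists of the vectors in $\Rp^d$ that are dominated by a convex combination of schedules. For $q\in\Rp^d$, put
\[
H(q):=\max_{s\in\Sset}\ip{q}{s},
\qquad
\alpha:=\inf\{H(u):u\in\Rp^d,\ \norm{u}=1\}.
\]
As in \cite{LTX26}, we assume $\alpha>0$. By homogeneity, $H(q)\ge\alpha\norm{q}$.

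\begin{assumption}[Interior slack]\label{ass:slack}
For some $\eps\in(0,1)$ and all $t$, we have $\E[A_t\mid\F_t]\in(1-\eps)\Pi$. In particular, $\E[\ip{Q_t}{A_t}\mid\F_t]\le(1-\eps)H(Q_t)$.
\end{assumption}

\begin{assumption}[Bounded primitives]\label{ass:bounded}
For all $t$, $\norm{A_t}\le\Amax$ and $\norm{S_t}\le\Smax$. Every $s\in\Sset$ satisfies $\norm{s}\le\Smax$.
\end{assumption}

We allow $A_t$ and $S_t$ to be dependent given $\F_t$. Throughout,
\[
D:=\Amax+\Smax,
\qquad
L:=\begin{cases}\Amax&\text{if service is deterministic},\\ D&\text{otherwise}.\end{cases}
\]

\subsection{The logarithmic peak law}

\begin{theorem}[Peak law with explicit constants]\label{thm:main}
Let Assumptions~\ref{ass:slack} and~\ref{ass:bounded} hold, and let the policy be MaxWeight. For all $T\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\PeakT\le\frac{2L}{\eps}\log\frac{T}{\delta}+\frac{D^2}{\eps\alpha}+2D .
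\]
Moreover,
\[
\E[\PeakT]\le\frac{2L}{\eps}(1+\log T)+\frac{D^2}{\eps\alpha}+2D .
\]
\end{theorem}

\begin{remark}[Comparison with the original statement]
Since $\alpha\le\Smax\le D$, we have $D\le D^2/(\eps\alpha)$. Also $1+\log T\le3\log(T+1)$. Theorem~\ref{thm:main} therefore implies every assertion of \cite[Theorem 2.1]{LTX26}: the high-probability bound \eqref{eq:law}, the expectation bound, and the coefficient $\Amax/\eps$ in both for deterministic service.
\end{remark}

\subsection{The two-phase envelope and other policies}

The next two results are by-products of the proof. The first recovers \cite[Corollary 2.1]{LTX26}.

\begin{corollary}[Two-phase envelope]\label{cor:two}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\E[\PeakT]\le\min\left\{2D\sqrt T,\ \frac{2L}{\eps}(1+\log T)+\frac{D^2}{\eps\alpha}+2D\right\}.
\]
\end{corollary}

\begin{proposition}[Approximate MaxWeight and a second-moment threshold]\label{prop:ext}
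Let Assumptions~\ref{ass:slack} and~\ref{ass:bounded} hold. Suppose that, for constants $\kappa\ge0$ and $B>0$ and for all $t$,
\[
\ip{Q_t}{s_t}\ge H(Q_t)-\kappa,
\qquad
\E\bigl[\norm{A_t-S_t}^2\mid\F_t\bigr]+2\kappa\le B .
\]
Then, for all $T\ge1$, $v>0$, and $z\ge0$,
\[
\Pbb\left(\PeakT\ge\frac{B}{\eps\alpha}+\Amax+v+\frac{2L}{\eps}z\right)\le\frac{BT}{v^2}\,e^{-z}.
\]
\end{proposition}

For example, the LyapOpt policy of \cite{LTX25}, which minimizes $\norm{(Q_t-s)^+}$ over $s\in\Sset$, satisfies these hypotheses with $\kappa=\Smax^2/2$ and $B=2D^2$ (Appendix~\ref{app:ext}). Taking $v=\sqrt B$ recovers the peak law proved for that policy in \cite[Appendix C.4]{LTX26}.

\section{Reweighting and geometry-free logarithms}\label{sec:mechanism}

This section motivates the potential. The proof in Appendix~\ref{app:main} can be read without it.

\paragraph{The quadratic drift has room to spare.}
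In one slot, $\norm{Q_t}^2$ increases by at most
\[
D^2+2\ip{Q_t}{A_t}-2\ip{Q_t}{S_t}.
\]
Both inner products are nonnegative. The first has conditional mean at most $(1-\eps)H(Q_t)$, and the second has conditional mean $H(Q_t)$. So we can discount the service term by the factor $1-\eps/2$, and the conditional mean of the whole expression is still at most $D^2-\eps H(Q_t)$. The permitted discount is the same in every queue direction, however small $H$ is there.

\paragraph{The room pays for an exponential weight.}
An increment of $V$ is at most the increment of the square multiplied by $w(\norm{Q_{t+1}})$. This weight depends on $A_t$ and $S_t$. We bound it in the least favorable way, charging arrivals at its largest possible value and crediting service at its smallest. Given the past, $\norm{Q_{t+1}}$ lies in an interval of length $L$. If $w$ grows at exponential rate $\eps/(2L)$, the two values differ by no more than the permitted discount. The reciprocal of this rate is the coefficient of $\log T$.

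The margin $\alpha$ plays no part in this choice of rate. It only locates the level beyond which $D^2-\eps H(Q_t)$ is nonpositive, and so tells us where the weight may start to grow.

\section{Discussion and open directions}\label{sec:discussion}

The logarithmic peak law needs only the quadratic drift inequality, the nonnegativity of arrivals and service, and a bound on one step. We mention two questions that the argument leaves open.

\paragraph{Beyond bounded primitives.}
We use boundedness to confine the weight to a narrow range. The separate theorem for unbounded queue-Bernstein inputs \cite[Theorem 3.1]{LTX26} is not reproved here. It would be useful to know whether an averaged version of this confinement gives an equally short proof of it.

\paragraph{Beyond the global margin.}
Our potential depends only on $\norm{Q_t}$, so its threshold involves the least favorable direction. Under complete resource pooling, \cite[Section 4]{LTX26} replaces $\alpha$ by local quantities through a separate state-space collapse estimate. One may ask whether a single potential adapted to the bottleneck face gives such a bound directly.

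\clearpage
\appendix

\section{Proofs for Section~\ref{sec:model}}\label{app:proofs}

\subsection{Theorem~\ref{thm:main}: the logarithmic peak law}\label{app:main}

\begin{proof}
If $L=0$, nothing arrives and $Q_t\equiv0$. Otherwise let $X_t:=\norm{Q_t}$ and
\[
\theta:=\frac{\eps}{2L},\qquad
R:=\frac{D^2}{\eps\alpha}+\Amax,\qquad
w(y):=e^{\theta(y-R)^+},\qquad
V(x):=\int_0^x2y\,w(y)\,dy .
\]
Since $X_t\le t\Amax$, all expectations below are finite.

\medskip\noindent\textbf{Step 1: the weight is almost known in advance.}
There is an $\F_t$-measurable $m_t\le X_t+\Amax$ such that $m_t-L\le X_{t+1}\le m_t$. Indeed, by the triangle inequality and the monotonicity of the norm on $\Rp^d$:
\begin{itemize}
\item in general $Q_t-S_t\le Q_{t+1}\le Q_t+A_t$, so we may take $m_t:=X_t+\Amax$;
\item for deterministic service $(Q_t-s_t)^+\le Q_{t+1}\le(Q_t-s_t)^++A_t$, so we may take $m_t:=\norm{(Q_t-s_t)^+}+\Amax$.
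\end{itemize}
The function $\log w$ is nondecreasing and $\theta$-Lipschitz, and $e^{-\theta L}\ge1-\eps/2$. Hence
\begin{equation}\label{eq:window}
(1-\eps/2)\,w(m_t)\le w(X_{t+1})\le w(m_t).
\end{equation}

\medskip\noindent\textbf{Step 2: the drift is at most $D^2$.}
As $w$ is nondecreasing, $V(x')-V(x)\le w(x')(x'^2-x^2)$ for all $x,x'\ge0$, in either order. Using $X_{t+1}^2\le\norm{Q_t+A_t-S_t}^2$, and then \eqref{eq:window} with $Q_t,A_t,S_t\ge0$, we get
\begin{align}
V(X_{t+1})-V(X_t)
&\le w(X_{t+1})\bigl(\norm{A_t-S_t}^2+2\ip{Q_t}{A_t}-2\ip{Q_t}{S_t}\bigr)\notag\\
&\le w(m_t)\bigl(\norm{A_t-S_t}^2+2\ip{Q_t}{A_t}-(2-\eps)\ip{Q_t}{S_t}\bigr).\label{eq:path}
\end{align}
Here $\norm{A_t-S_t}\le D$. Given $\F_t$, the mean of $\ip{Q_t}{A_t}$ is at most $(1-\eps)H(Q_t)$, and under MaxWeight the mean of $\ip{Q_t}{S_t}$ is $H(Q_t)$. Therefore
\begin{equation}\label{eq:drift}
\E[V(X_{t+1})-V(X_t)\mid\F_t]\le w(m_t)\bigl(D^2-\eps H(Q_t)\bigr)\le D^2 .
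\end{equation}
For the last inequality: if $X_t\ge D^2/(\eps\alpha)$, then $\eps H(Q_t)\ge\eps\alpha X_t\ge D^2$; otherwise $m_t\le R$ and $w(m_t)=1$.

\medskip\noindent\textbf{Step 3: Markov's inequality.}
Fix $x>0$. Let $\tau$ be the first time $t\le T$ with $X_t\ge x$, or $T$ if there is none. Since $\{t<\tau\}\in\F_t$ and $V(X_0)=0$, \eqref{eq:drift} gives
\begin{equation}\label{eq:master}
V(x)\,\Pbb(\PeakT\ge x)\le\E[V(X_\tau)]
=\sum_{t=0}^{T-1}\E\bigl[\mathbf 1_{\{t<\tau\}}\bigl(V(X_{t+1})-V(X_t)\bigr)\bigr]\le D^2T .
\end{equation}
For $z\ge0$, the weight is at least $e^z$ beyond $R+z/\theta$, so $V(R+z/\theta+D)\ge D^2e^z$. Thus
\[
\Pbb(\PeakT\ge R+D+z/\theta)\le Te^{-z}.
\]
Now $R+D\le D^2/(\eps\alpha)+2D$ and $1/\theta=2L/\eps$. Taking $z=\log(T/\delta)$ gives the first bound. The second follows from $\int_0^\infty\min\{1,Te^{-z}\}\,dz=1+\log T$.
\end{proof}

\subsection{Corollary~\ref{cor:two} and Proposition~\ref{prop:ext}: by-products}\label{app:ext}

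\begin{proof}[Proof of Corollary~\ref{cor:two}]
We may assume $L>0$. Since $V(x)\ge x^2$, \eqref{eq:master} gives
\[
\E[\PeakT]\le\int_0^\infty\min\{1,D^2T/x^2\}\,dx=2D\sqrt T .
\]
The other bound is Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Again assume $L>0$, and take $R:=B/(\eps\alpha)+\Amax$. Step 1 and \eqref{eq:path} hold for every policy. The conditional mean of the bracket in \eqref{eq:path} is now at most
\[
B-2\kappa+2(1-\eps)H(Q_t)-(2-\eps)\bigl(H(Q_t)-\kappa\bigr)\le B-\eps H(Q_t).
\]
So \eqref{eq:drift} and \eqref{eq:master} hold with $B$ in place of $D^2$. Finally, $V(R+z/\theta+v)\ge v^2e^z$.
\end{proof}

To check the hypotheses for LyapOpt, we repeat the calculation of \cite[Lemma C.6]{LTX26}. For real $q,s\ge0$ we have $q^2-2qs\le((q-s)^+)^2\le(q-s)^2$. If $s_t$ is the LyapOpt schedule and $\bar s$ is a MaxWeight schedule, then
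\[
\norm{Q_t}^2-2\ip{Q_t}{s_t}\le\norm{(Q_t-s_t)^+}^2\le\norm{(Q_t-\bar s)^+}^2\le\norm{Q_t}^2-2H(Q_t)+\Smax^2 .
\]
Hence $\kappa=\Smax^2/2$ is admissible, and so is $B=2D^2\ge D^2+\Smax^2$.

\end{document}
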